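# Leptogenesis in minimal SO(10): closed forms and fit-independent bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermal leptogenesis in $SO(10)$ with fermion masses from $\mathbf{10}\oplus\overline{\mathbf{126}}$ and a type I seesaw. Existing results for this model hold at individual numerical fit points, in one case with a free ratio of vacuum expectation values (vevs). Neglecting the up quark mass, we give the heavy neutrino masses, CP asymmetries and washout parameters in closed form. They depend only on low energy observables and on three angles, which are constrained by seven further quark observables. Keeping the up quark mass, we then prove that every point reproducing the charged fermion data, within a stated window of a few percent, satisfies $M_1(m_1m_2m_3)^{1/3}>5\times10^{-6}\,m_t^2$. For $(m_1m_2m_3)^{1/3}\le0.025$ eV, all the heavy neutrinos thus lie above $10^9$ GeV, whatever the neutrino mixing.

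## 1 Introduction

The seesaw mechanism can account for both the neutrino masses and the Baryon Asymmetry of the Universe (BAU) [1]. In general this link is hard to test, because low energy data do not fix the masses and couplings of the right-handed (RH) neutrinos. The minimal $SO(10)$ model [2] is an exception, since all its fermion mass matrices are combinations of two symmetric matrices.

Altarelli and Meloni included the BAU in a fit of this model [3]. Fong, Meloni, Meroni and Nardi (FMMN) [4] argued that a low energy fit fixes the BAU up to one vev ratio $t_d$, and applied this to two fit points of Dueck and Rodejohann [5]. They found it remarkable that the fits put the RH masses in the range that leptogenesis needs, since their estimate without tuning was $M_1\lesssim3\times10^7$ GeV. Mummidi and Patel [6] later scanned the model using density matrix equations in which $t_d$ does not appear. They also gave the order of magnitude estimate $M_1\sim10^{9\text{–}11}$ GeV.

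These studies sample a 19-dimensional space numerically, so they cannot establish what holds at every solution. Analytic results exist for "$SO(10)$-inspired" leptogenesis [7], but they assume a Dirac neutrino spectrum close to that of the up-type quarks.

In this work we obtain two analytic results for the minimal model itself. The first is a closed form for all the leptogenesis parameters, with no free high energy scale or vev ratio. It builds on the eightfold inversion of the left-right seesaw formula by Akhmedov and Frigerio [8] and by Hosteins, Lavignac and Savoy [9].

The second and main result is a lower bound on the RH masses that holds for all values of the unknown phases. The charged fermion sum rule that we use was analysed in [10], and the determinant of the seesaw formula was used to bound RH masses in [11]. Here the required determinants are themselves bounded from the data. To our knowledge, this is the first proof that the model places its RH neutrinos at or above the leptogenesis scale.

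Section 2 fixes the parametrization. Section 3 gives the CP asymmetries and the Boltzmann equations. Section 4 derives the closed form, and section 5 the bound. We conclude in section 6.

## 2 Yukawa couplings

At the unification scale the mass matrices are [2, 5]

$$
M_d=H+F,\quad M_\ell=H-3F,\quad M_u=r(H+sF),\quad M_D=r(H-3sF),\quad \mathcal M_N\propto F. \tag{1}
$$

Here $H$ and $F$ are complex symmetric, $r$ is real and $s$ is complex. The light neutrino matrix is $m_\nu=-M_D\mathcal M_N^{-1}M_D$. We work at tree level, and all masses are running masses at this scale.

The values $s=1$ and $s=-3$ give $M_u\propto M_d$ and $M_u\propto M_\ell$, and are excluded. We can therefore define

$$
G=(1-s)F,\qquad \rho=\frac{3+s}{1-s}\neq0,-1 .
$$

Eq. (1) then becomes, for some complex number $c$,

$$
M_D=r(M_\ell+3G),\quad \mathcal M_N=c\,G,\quad M_u=r(M_\ell+\rho G),\quad M_d=M_\ell+(1+\rho)G. \tag{2}
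$$

The parameter $\rho$ appears only in the quark matrices. The equality $M_D=M_u$ corresponds to $\rho=3$.

We write $\|\cdot\|$ for the largest singular value and $\operatorname{adj}$ for the adjugate. The smallest singular value of an invertible matrix $A$ is $|\det A|/\|\operatorname{adj}A\|$.

## 3 Leptogenesis Lagrangian and CP asymmetries

We adopt the scenario of [4]. Two Higgs doublets are light, and $SU(2)_R$ is broken by the singlet $S$ in the $\overline{\mathbf{126}}$. Processes mediated by the other scalars or by heavy gauge bosons are neglected. In [4] the ratio $t_d$ matters because the couplings of the $\mathbf{10}$ and the $\overline{\mathbf{126}}$ enter the decays separately. This does not happen, for two reasons.

- The mass term that induces a vev for the heavy doublet in the $\overline{\mathbf{126}}$ also mixes it with the doublet in the $\mathbf{10}$. Up to corrections suppressed by the heavy mass, the light combination is the one that carries the vev $v_u=v\sin\beta$. Its coupling to $N\ell$ is therefore $M_D/v_u$, as in [6].

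- The field $\Delta$ in the channel $N\to e^c\Delta$ of [4] is obtained by acting on $\langle S\rangle$ with a charged generator of $SU(2)_R$. It is therefore the Goldstone boson absorbed by $W_R$, and the channel is closed for $M_{W_R}>M_N$. A physical scalar containing $\Delta$ would require a second multiplet that breaks $SU(2)_R$.

Thus $t_d$ enters only through the low energy parameter $\tan\beta$. In [4], $\tan^2\beta=r^2(1+|s|^2t_d^2/3)/(1+t_d^2)$. Over the whole range $t_d\le1$, $\sin^2\beta$ then varies by less than $2/r^2$, where $r$ is of order $m_t/m_b$.

### 3.1 CP violating asymmetries

Take the basis $M_\ell=\operatorname{diag}(m_e,m_\mu,m_\tau)$. Let $W$ be unitary with $WGW^T=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$ and $0<\gamma_1\le\gamma_2\le\gamma_3$, and put $z=-r^2/c$. Since $(WG)_{j\alpha}=\gamma_jW^*_{j\alpha}$, the heavy masses and the Yukawa couplings are

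$$
M_j=\frac{r^2\gamma_j}{|z|},\qquad Y_{j\alpha}=\frac r{v_u}X_{j\alpha},\qquad X_{j\alpha}=m_\alpha W_{j\alpha}+3\gamma_jW^*_{j\alpha}, \tag{3}
$$

up to an irrelevant common phase. Away from resonance, the CP asymmetries [12] are $\epsilon_{j\alpha}=(r/v_u)^2\hat\epsilon_{j\alpha}$, with

$$
\hat\epsilon_{j\alpha}=\sum_{k\ne j}\frac{\operatorname{Im}\left\{X_{j\alpha}X^*_{k\alpha}\left[(XX^\dagger)_{jk}\,g(x_{kj})+(XX^\dagger)_{kj}/(1-x_{kj})\right]\right\}}{8\pi(XX^\dagger)_{jj}} . \tag{4}
$$

Here $x_{kj}=\gamma_k^2/\gamma_j^2$ and $g(x)=\sqrt x\,[1+(1-x)^{-1}-(1+x)\ln(1+1/x)]$.

The washout parameters are the partial widths divided by the Hubble rate at $T=M_j$:

$$
K_{j\alpha}=\frac{|z|\,|X_{j\alpha}|^2}{\gamma_j\,m_*},\qquad m_*=\frac{8\pi\cdot1.66\sqrt{g_*}\,v_u^2}{M_P}. \tag{5}
$$

### 3.2 Boltzmann equations

Let $t=M_1/T$, $t_j=t\gamma_j/\gamma_1$ and $K_j=\sum_\alpha K_{j\alpha}$. In the three flavour regime, with decays and inverse decays, the $N_j$ abundances and the charges $\Delta_\alpha=B/3-L_\alpha$ obey

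$$
Y_{N_j}'=-K_j\frac{\gamma_j}{\gamma_1}t_j\frac{\mathcal K_1(t_j)}{\mathcal K_2(t_j)}\left(Y_{N_j}-Y_{N_j}^{\rm eq}\right),\qquad
Y_{\Delta_\alpha}'=\sum_j\epsilon_{j\alpha}Y_{N_j}'-\sum_\beta\Omega_{\alpha\beta}Y_{\Delta_\beta}.
$$

The $\mathcal K_n$ are modified Bessel functions. The washout matrix is $\Omega_{\alpha\beta}=\frac14C_{\alpha\beta}\sum_jK_{j\alpha}(\gamma_j/\gamma_1)t_j^3\mathcal K_1(t_j)$, where the constant matrix $C$ accounts for spectator processes.

Eq. (2) gives $|r|=m_t/\|M_\ell+\rho G\|$. With $y_t=m_t/v_u$ and no initial asymmetry, the solution is

$$
Y_{\Delta B}=\frac8{23}\,\frac{y_t^2}{\|M_\ell+\rho G\|^2}\sum_{j,\alpha,\beta}\hat\epsilon_{j\alpha}\int_0^\infty dt\;Y_{N_j}'(t)\left[\mathcal T e^{-\int_t^\infty\Omega}\right]_{\beta\alpha}, \tag{6}
$$

where $\mathcal T$ denotes time ordering. For given initial abundances, the only inputs that are not low energy quantities are $G$, $z$ and $\rho$. The same is true of the density matrix equations needed in other flavour regimes, since these are built from $M_\ell$ and eq. (3).

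## 4 Relating leptogenesis parameters to observables

We now eliminate $G$, $z$ and $|\rho|$. In our basis

$$
m_\nu=\Phi\,U^*\operatorname{diag}(m_1,m_2,m_3)\,U^\dagger\Phi,\qquad \Phi=\operatorname{diag}(e^{i\phi_1},e^{i\phi_2},1).
$$

Here $U$ is the lepton mixing matrix, Majorana phases included, and an overall phase has been absorbed in $z$.

With $\Xi=M_\ell^{-1}G$, the seesaw formula reads

$$
M_\ell^{-1}m_\nu=z\left(9\,\Xi+6+\Xi^{-1}\right). \tag{7}
$$

This can be solved by the method of [8, 9], with the measured $M_\ell$ in place of an assumed Dirac matrix. Suppose, as is generically the case, that $M_\ell^{-1}m_\nu$ has distinct nonzero eigenvalues $\nu_i$. Its spectral projectors are

$$
\Pi_i=\prod_{k\ne i}\frac{M_\ell^{-1}m_\nu-\nu_k}{\nu_i-\nu_k}.
$$

By eq. (7), $\Xi$ commutes with $M_\ell^{-1}m_\nu$, so it is a combination of the $\Pi_i$. Solving one quadratic equation for each eigenvalue gives

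$$
G=M_\ell\sum_i\xi_i\Pi_i,\qquad \xi_i=\frac{\nu_i-6z\pm\sqrt{\nu_i(\nu_i-12z)}}{18z}. \tag{8}
$$

Each of these eight matrices is symmetric, because $M_\ell(M_\ell^{-1}m_\nu)^n$ is symmetric for every $n$.

So far $z$, which sets the seesaw scale, is free. The quark sector fixes it. For the rest of this derivation we set $m_u=0$; the physical ratio is $m_u/m_t\simeq6\times10^{-6}$.

Let $u$ be a unit vector with $M_uu=0$. Eq. (2) gives $\Xi u=-u/\rho$. By eq. (7), $u$ is then an eigenvector of $M_\ell^{-1}m_\nu$, with eigenvalue $\nu_k=-z(\rho-3)^2/\rho$. Eq. (2) also gives $M_du=-M_\ell u/\rho$. The length of $M_du$ is an observable:

$$
|M_du|^2=|V_{ud}|^2m_d^2+|V_{us}|^2m_s^2+|V_{ub}|^2m_b^2\equiv\bar m_q^2 .
$$

Denoting the unit eigenvectors of $M_\ell^{-1}m_\nu$ by $u_k$, we obtain

$$
\rho=e^{i\phi_3}\frac{|M_\ell u_k|}{\bar m_q},\qquad z=-\frac{\rho\,\nu_k}{(\rho-3)^2},\qquad \xi_k=-\frac1\rho,\qquad
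\mathcal M_N=\frac{m_t^2\,(\rho-3)^2}{\rho\,\nu_k\,\|M_\ell+\rho G\|^2}\;G . \tag{9}
$$

Eqs. (8) and (9) express every ingredient of eq. (6) through low energy observables and the angles $\phi_{1,2,3}$. There are twelve branches, given by three choices of $k$ and the two remaining signs in eq. (8).

Of the ten quark observables we have used only $m_u$, $m_t$ and $\bar m_q$. The other seven, computed from eq. (2), give seven equations. The unknowns are also seven: the three angles, the lightest neutrino mass and the three leptonic CP phases.

This count can be made precise. For a semialgebraic map defined on a set of dimension $n$, the values with infinitely many preimages form a set of dimension less than $n$ [13]. At $m_u=0$ the model has 17 parameters, and the data used in [4] contain 17 other observables. For almost all values of these, the solutions are therefore finite in number, possibly zero. The same holds at $m_u\neq0$, where there are 19 parameters, once the leptonic Dirac phase is added to the 18 observables.

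## 5 Results

We now restore $m_u$ and bound the heavy masses using only the charged fermion data. We work in units $m_s=1$, and write $q=m_c/m_t$ and $w=m_u/m_t$. Our hypothesis is that the data lie in the window

$$
\begin{gathered}
0.049\le m_d\le0.052,\qquad 44\le m_b\le48,\qquad q\le0.0033,\qquad w\le7\times10^{-6},\\
m_e\le0.0217,\qquad 4.35\le m_\mu\le4.55,\qquad 74\le m_\tau\le77.5,\\
|V_{us}|\le0.227,\qquad m_b|V_{ts}|\le2.3,\qquad m_b|V_{td}|\le0.47,\qquad m_b|V_{ub}|\le0.21 .
\end{gathered} \tag{10}
$$

The central unification-scale masses in table 3 of [5] lie in this window. In the order listed, they give $0.0518$, $45.5$, $0.00318$, $6.5\times10^{-6}$, $0.0213$, $4.51$ and $76.6$, with $m_t=74$ GeV. The four quantities in the last line are nearly scale independent, and the recent inputs of [14] give $0.225$, $2.20$, $0.457$ and $0.197$.

Let $\bar m_\nu=(m_1m_2m_3)^{1/3}$. We will show that **every point of the model satisfying (10) obeys**

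$$
|\rho|>5.3,\qquad |\det M_D|>7.2\times10^{-6}\,m_t^3,\qquad M_1\,\bar m_\nu>5\times10^{-6}\,m_t^2 . \tag{11}
$$

Choose the basis in which

$$
M_u=m_t\Theta,\qquad \Theta=\operatorname{diag}(w,q,1),\qquad M_d=V\operatorname{diag}(d_1,d_2,d_3)V^T .
$$

The unitary matrix $V$ has the CKM moduli, and the $d_i$ have moduli $m_d,1,m_b$. All phases are arbitrary.

Put $R=|\rho|$ and $Z=(\rho+1)(\rho-3)$. By eq. (2),

$$
A\equiv-\frac{M_\ell}\rho=M_d-a\Theta,\qquad G=M_d-b\,\Theta,\qquad M_D=-r(\rho-3)(M_d-a'\Theta), \tag{12}
$$

$$
b=\frac{m_t}r=\frac{\rho}{1+\rho}\,a,\qquad a'=\Big(1+\frac3Z\Big)a .
$$

The singular values of $A$ are $(\alpha_1,\alpha_2,\alpha_3)=(m_e,m_\mu,m_\tau)/R$. Its 33 entry gives

$$
|a|\le m_b+m_\tau/R. \tag{13}
$$

Unitarity gives $m_b^2(|V_{ub}|^2+|V_{cb}|^2)=m_b^2(|V_{td}|^2+|V_{ts}|^2)\le5.511$. The triangle inequality and (10) then yield

$$
\begin{gathered}
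|(M_d)_{11}|\le0.949\,m_d+0.0526,\qquad |(M_d)_{22}|\le1.126,\qquad |(M_d)_{13}|\le0.223,\\
|(\operatorname{adj}M_d)_{13}|\le m_b|V_{td}|+m_dm_b|V_{us}V_{ts}|+m_d|V_{ub}|\le0.498,\qquad \bar m_q\le0.314 .
\end{gathered} \tag{14}
$$

### 5.1 The electron mass forces $|\rho|>5.3$

The small electron mass requires $\det A$ to be nearly zero. We show that for $R\le5.3$ the contribution of $m_d$ to $\det A$ is too large to be cancelled.

The first two columns of $M_d$ have joint norm at most $2.56$. The min-max principle gives $\alpha_2\le2.56+q|a|$, and with eq. (13) this implies $R\ge1.5$.

Suppose now that $1.5\le R\le5.3$. Then

$$
R|a|\le7.062\,m_b,\quad R|a|\le332,\quad qR|a|\le1.096,\quad w|a|\le0.0007,\quad \alpha_1\le0.015 .
$$

We also have $m_\mu m_\tau\ge321.9$ and $\alpha_1/\alpha_2\le0.005$.

Write $A=\sum_i\alpha_ix_ix_i^T$ with orthonormal $x_i$. Let $\psi=x_1^*$ be the electron direction, so that $A\psi=\alpha_1\psi^*$. Up to an overall phase,

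$$
\operatorname{adj}A=\alpha_2\alpha_3\,\psi\psi^T+\alpha_1\alpha_3\,x_2^*x_2^\dagger+\alpha_1\alpha_2\,x_3^*x_3^\dagger . \tag{15}
$$

We first locate $\psi$. Put $\kappa=(1-|\psi_1|^2)^{1/2}$. The first column of $A$ has length at least $\alpha_2\kappa$ and at most $\bar m_q+w|a|$. Hence

$$
|\psi_2|\le\kappa\le0.0725R,\qquad |\psi_1|\ge0.923 .
$$

Direct expansion gives $(\operatorname{adj}A)_{13}=(\operatorname{adj}M_d)_{13}+aq(M_d)_{13}$. Comparing with eq. (15) and using the Cauchy–Schwarz inequality,

$$
|\psi_1\psi_3|\le\frac{R\,(0.498R+0.223\times1.096)}{321.9}+0.005\,\kappa\le0.00933R .
$$

It follows that $|\psi_3|\le0.0102R$ and $|a\psi_3|\le0.0721\,m_b$.

Let $\tilde\psi=V^T\psi$. The equation $A\psi=\alpha_1\psi^*$ becomes $d_i\tilde\psi_i=a(V^\dagger\Theta\psi)_i+\alpha_1\tilde\psi_i^*$. Therefore

$$
(|d_i|-\alpha_1)|\tilde\psi_i|\le|V_{ti}||a\psi_3|+q|a\psi_2|+w|a|\le0.0721\,m_b|V_{ti}|+0.081 .
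$$

This gives $|\tilde\psi_2|\le0.251$ and $|\tilde\psi_3|\le0.074$, so $|\tilde\psi_1|^2\ge0.9315$. If $n$ is the first column of $V$, then $n^T\psi=\tilde\psi_1$, and eq. (15) implies

$$
|n^T(\operatorname{adj}A)\,n|\ge(0.9315-0.005\times0.0685)\,\alpha_2\alpha_3\ge0.931\,\alpha_2\alpha_3 .
$$

Now remove the down quark mass by defining $M^0=M_d-d_1nn^T$ and $A^0=M^0-a\Theta$. Since $\det A^0=\det A-d_1n^T(\operatorname{adj}A)n$, we find

$$
R^2|\det A^0|\ge m_\mu m_\tau\Big(0.931\,m_d-\frac{m_e}R\Big)\ge14.68-\frac{6.99}R . \tag{16}
$$

On the other hand $\det M^0=0$, so expanding the determinant gives

$$
\det A^0=-a(\operatorname{adj}M^0)_{33}-aq\left[M^0_{11}A^0_{33}-(M^0_{13})^2\right]-aw(\operatorname{adj}A^0)_{11}.
$$

The factors satisfy

$$
\begin{gathered}
|(\operatorname{adj}M^0)_{33}|=m_b|V_{td}|^2,\qquad |M^0_{11}|\le0.0526,\qquad |M^0_{13}|\le0.223,\\
|A^0_{33}|\le\alpha_3+10^{-5},\qquad \|\operatorname{adj}A^0\|\le(\alpha_2+m_d)(\alpha_3+m_d).
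\end{gathered}
$$

Bounding the three terms in order,

$$
R^2|\det A^0|\le1.56R+(4.47+0.055R)+\frac{0.88}R . \tag{17}
$$

Eqs. (16) and (17) require $1.615R+7.87/R\ge10.21$. The left side is convex, and is below $7.7$ at $R=1.5$ and below $10.05$ at $R=5.3$. This contradiction proves $R>5.3$.

### 5.2 Exact relations among the determinants

The determinant of the seesaw formula gives $|c|\,\bar m_\nu=|\det M_D|^{2/3}|\det G|^{-1/3}$. Hence

$$
M_1\bar m_\nu=\frac{|\det M_D\,\det G|^{2/3}}{\|\operatorname{adj}G\|}. \tag{18}
$$

By eq. (12), both determinants follow from the cubic $p(y)=\det(M_d-y\Theta)=\sum_kp_ky^k$. The modulus of this cubic is known at two points:

$$
|p(0)|=m_dm_b,\qquad |p(a)|=\frac{m_em_\mu m_\tau}{R^3}\le\frac{7.66}{R^3}.
$$

Eliminating $p_1$ in favour of $p(a)$ gives the identity

$$
p(y)=\frac ya\,p(a)+\Big(1-\frac ya\Big)\big[p_0-a\,y\,\omega(y)\big], \tag{19}
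$$

$$
\omega(y)=p_2+p_3(a+y)=q(M_d)_{11}+w(M_d)_{22}+qw(A_{33}-y).
$$

We apply it at $y=b$ and $y=a'$. We also apply its analogue to the quadratic polynomial $\operatorname{adj}(M_d-y\Theta)$ at $y=b$. The results are

$$
\begin{aligned}
I_G&\equiv(1+\rho)\det G=p_0-ab\,\omega(b)+\rho\,p(a),\\
I_D&\equiv-\tfrac13Z\,p(a')=p_0-aa'\omega(a')-\tfrac13\rho(\rho-2)\,p(a),\\
Q&\equiv(1+\rho)\operatorname{adj}G=\operatorname{adj}M_d+\rho\operatorname{adj}A-ab\operatorname{adj}\Theta .
\end{aligned} \tag{20}
$$

Using $|r|=m_t|1+\rho|/(R|a|)$, we arrive at

$$
\frac{|\det M_D|}{m_t^3}=\frac{3|Z|^2|I_D|}{R^3|a|^3},\qquad
M_1\bar m_\nu=|\det M_D|^{2/3}\,\frac{|1+\rho|^{1/3}|I_G|^{2/3}}{\|Q\|}. \tag{21}
$$

Eqs. (20) and (21) are exact and do not depend on the window (10).

### 5.3 Bounds valid for all phases

Write $\operatorname{Re}\rho=R\chi$ with $-1\le\chi\le1$. Then $|1+\rho|\ge R+\chi$ and $|\rho-3|^2=R^2-6R\chi+9$. At fixed $\chi$, the bounds we need are weakest at $R=5.3$, for the following reasons.

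- The bounds (13) and $|b|\le(Rm_b+m_\tau)/(R+\chi)$ decrease with $R$, the latter because $m_\tau>m_b$.
- The ratio $|\rho-2|/R^2$ decreases for $R>4$.
- The ratio $(R+\chi)^2|\rho-3|^2/R^3$ increases. Its logarithmic derivative with respect to $\ln R$ is $(R^2-9)/|\rho-3|^2-2\chi/(R+\chi)$. This is positive for $\chi\le0$, and exceeds $0.51-0.32$ for $\chi>0$.

Define

$$
a_*=m_b+14.63,\qquad \zeta=(5.3+\chi)\sqrt{37.09-31.8\chi},\qquad \lambda_G=\frac{5.3}{5.3+\chi},\qquad \lambda_D=1+\frac3\zeta .
$$

For all $R\ge5.3$ we then have

$$
|a|\le a_*\le62.63,\qquad |b|\le\lambda_Ga_*,\qquad |a'|\le\lambda_Da_*,\qquad |Z|^2/R^3\ge\zeta^2/5.3^3 .
$$

The function $\zeta$ is log-concave in $\chi$, so it is at least its smaller endpoint value, $14.49$. Both $\lambda_G$ and $\lambda_D$ are thus below $1.24$.

For $|y|\le\lambda a_*$ with $\lambda\le1.24$, eq. (14) gives $|\omega(y)|\le0.0033\,(0.949\,m_d+0.0557)$. Therefore

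$$
|p_0-ay\,\omega(y)|\ge m_dm_b-0.0033\,\lambda\,a_*^2\,(0.949\,m_d+0.0557).
$$

The right side increases with $m_d$ and is concave in $m_b$. It suffices to evaluate it at $m_d=0.049$ and $m_b=44,48$:

$$
|p_0-ay\,\omega(y)|\ge\min\{2.156-1.160\lambda,\;2.352-1.323\lambda\}\ge2.149-1.16\lambda .
$$

At $R=5.3$ we also have $|\rho-2|\le(|\rho-2|^2+25)/10=5.709-2.12\chi$. The three terms of $Q$ have norms $m_b$, $m_\mu m_\tau/R$ and $q|ab|$. Eq. (20) now yields

$$
\begin{aligned}
|I_G|&\ge L_G\equiv1.876-1.16\,\lambda_G,\\
|I_D|&\ge L_D\equiv2.149-1.16\,\lambda_D-0.091\,(5.709-2.12\chi),\\
\|Q\|&\le Q_*\equiv114.54+12.95\,\lambda_G .
\end{aligned} \tag{22}
$$

It remains to minimize over $\chi$. The functions $\lambda_G$ and $1/\zeta$ are log-convex. Hence $Q_*$ is log-convex, while $L_G$ and $L_D$ are concave. The last two are positive at $\chi=\pm1$, so they are positive and log-concave on the whole interval.

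The lower bounds obtained by inserting (22) in (21) are therefore log-concave in $\chi$, and take their minimum at an endpoint:

| $\chi$ | $\zeta$ | $L_G\ge$ | $L_D\ge$ | $Q_*\le$ | $\lvert\det M_D\rvert/m_t^3\ge$ | $M_1\bar m_\nu/m_t^2\ge$ |
|---|---|---|---|---|---|---|
| $+1$ | 14.49 | 0.900 | 0.422 | 125.5 | $7.26\times10^{-6}$ | $5.1\times10^{-6}$ |
| $-1$ | 35.69 | 0.446 | 0.179 | 130.6 | $1.87\times10^{-5}$ | $5.1\times10^{-6}$ |

This completes the proof of (11).

### 5.4 Consequences for leptogenesis

Since $M_1M_2M_3\,\bar m_\nu^3=|\det M_D|^2$, eq. (11) gives

$$
M_1>1.09\times10^{9}\,\eta\ \text{GeV},\qquad (M_1M_2M_3)^{1/3}>8.1\times10^{10}\,\eta\ \text{GeV}, \tag{23}
$$

$$
\eta=\Big(\frac{m_t}{74\ \text{GeV}}\Big)^2\,\frac{0.025\ \text{eV}}{\bar m_\nu}.
$$

Thermal leptogenesis from $N_1$ decays with a hierarchical spectrum requires $M_1\gtrsim4\times10^8$ GeV [15]. For $m_t=74$ GeV, eq. (23) guarantees this whenever $\bar m_\nu<0.068$ eV. The cosmological limit $\sum_im_i<0.12$ eV [16] implies $\bar m_\nu<0.04$ eV at low energy, which leaves a factor of $1.7$ for the running.

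For the range $m_1=2$–$8$ meV found in [6], and ignoring the running, $\eta$ lies between about $1.5$ and $2.6$. The second bound in (23) is then $(1.2\text{–}2.1)\times10^{11}$ GeV. For comparison, the two fitted spectra used in [4] have geometric means of $3.9\times10^{11}$ and $4.4\times10^{11}$ GeV.

Eq. (11) also gives $|\det M_D|>300\,m_um_cm_t$. The Dirac spectrum therefore cannot be close to that of the up-type quarks, and the value $M_1\sim3\times10^7$ GeV estimated in [4] is never reached within (10) for allowed light neutrino masses. No neutrino mixing angle entered the proof. The large RH masses already follow from the charged fermion sum rule.

Three limitations should be stated.

- The bound is a necessary condition for $N_1$ leptogenesis. It does not fix the sign or the size of the BAU, and we have not evaluated eq. (6) numerically.
- Fits that assign errors of 30% or more to the light quark masses [5, 6] can leave the window (10), and the bound weakens quickly as $m_d/m_s$ is lowered. Threshold corrections can have the same effect. The constants must then be recomputed.
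- We have not shown that the window contains a point that also reproduces the neutrino mixing. The result applies to every such point that exists.

## 6 Concluding remarks

We have studied leptogenesis in the $\mathbf{10}\oplus\overline{\mathbf{126}}$ model analytically. For $m_u=0$, all its ingredients are explicit functions of low energy observables and three angles. The vev ratio of [4] and the seesaw scale are both eliminated, and for generic data the remaining quark observables leave at most finitely many solutions.

We have also shown that charged fermion data in the window (10) imply $M_1(m_1m_2m_3)^{1/3}>5\times10^{-6}m_t^2$ for all values of the unknown phases. The high RH neutrino scale, noticed at two fit points in [4] and estimated in [6], is thus a prediction of the model throughout that window.
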